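\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cut}{\operatorname{Cut}(\partial W)}
\newcommand{\ess}{\sigma_{\rm ess}(-\Delta)}
\newcommand{\eps}{\varepsilon}

\title{Ricci curvature and the number of eigenvalues\\ below the essential spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which lower bounds $(n-1)(-\kappa+q(r))$, $q\ge0$, for the radial Ricci curvature of a manifold of infinite volume force infinitely many eigenvalues below an essential spectrum starting at $(n-1)^2\kappa/4$. For $q=\beta/r^2$ we count these eigenvalues. A bound in all directions forces exponentially many, and we find the optimal exponent. A radial bound forces logarithmically many, and for $n\ge4$ this is optimal, including the constant.
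\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$. How the eigenvalues of $-\Delta$ accumulate at the bottom of the essential spectrum depends on the geometry of $M$ at infinity. We study what a lower bound for the Ricci curvature says about this accumulation.

Fix a nonempty, relatively compact open set $W$ with smooth boundary. Let $r={\rm dist}(\cdot,W)$, and let $\Cut$ be the cut locus of $\partial W$ in $M\setminus W$. Fix $\kappa>0$ and put
\[
 m=n-1,\qquad \lambda_*=\frac{m^2\kappa}{4}.
\]
Let $N(\lambda)$ be the rank of the spectral projection of $-\Delta$ for $[0,\lambda)$. When $\lambda\le\min\ess$, it counts the eigenvalues below $\lambda$ with multiplicity. Our curvature condition is that, for some $R_0>0$,
\begin{equation}\label{rad}
 \Ric(\nabla r,\nabla r)\ge m\bigl(-\kappa+q(r)\bigr)\quad\text{on }\{r\ge R_0\}\setminus\Cut .
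\end{equation}

The main theorem of Kumura \cite{Ku} states that $N(\lambda_*)=\infty$ if $\min\ess=\lambda_*$ and \eqref{rad} holds with $q=\beta/r^2$, $\beta>1/m^2$. He also shows that $\beta<1/m^2$ does not suffice. Finiteness criteria based on Hardy inequalities are due to Akutagawa and Kumura \cite{AK}, and index estimates based on oscillation theory to Bianchini, Mari and Rigoli \cite{BMR}. Counting results are known for Schr\"odinger operators with potential $-c/r^2$ above the Hardy constant. On Euclidean space, the number $N$ of eigenvalues at distance at least $\eps$ from the essential spectrum has order $\log(1/\eps)$, by Kirsch and Simon \cite{KS}. On conformally compact asymptotically hyperbolic manifolds, S\'a Barreto and Wang \cite{SW} proved $\log\log N=\frac12\log(1/\eps)+O(1)$; they also treated potentials with iterated logarithmic corrections. Their arguments use the structure of the metric at infinity, which a one-sided curvature bound does not provide.

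Our first theorem replaces Kumura's threshold by a necessary and sufficient condition.

\begin{thm}\label{A}
Let $q$ be a smooth nonnegative function defined for large $r$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The equation $f''+\frac{m^2}{4}qf=0$ is oscillatory, that is, its solutions have arbitrarily large zeros.
\item[\rm(b)] Every $n$-dimensional $M$ of infinite volume satisfying \eqref{rad} has $N(\lambda_*)=\infty$.
\end{itemize}
If {\rm(a)} fails, there is a rotationally symmetric counterexample to {\rm(b)} with $\min\ess=\lambda_*$.
\end{thm}

Our main results are quantitative. For $\beta>1/m^2$, put $\nu=\frac12\sqrt{m^2\beta-1}$, and let $x_\nu$ be the largest positive zero of the modified Bessel function $K_{i\nu}$.

\begin{thm}\label{B}
Suppose that $M$ has infinite volume, that $\min\ess=\lambda_*$, and that \eqref{rad} holds with $q=\beta/r^2$, $\beta>1/m^2$. Then
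\begin{equation}\label{log}
 \liminf_{\eps\to0}\frac{N(\lambda_*-\eps)}{\log(1/\eps)}\ge\frac{\nu}{2\pi}.
\end{equation}
\end{thm}

\begin{thm}\label{C}
In addition to the hypotheses of Theorem \ref{B}, assume one of the following:
\begin{itemize}
\item[\rm(i)] $\Ric\ge m(-\kappa+\beta/r^2)\,g$ on $\{r\ge R_0\}$, which is automatic if $n=2$;
\item[\rm(ii)] $n=3$, $M$ is orientable, and $\Cut=\emptyset$.
\end{itemize}
Then
\begin{equation}\label{exp}
 \liminf_{\eps\to0}\sqrt\eps\,\log N(\lambda_*-\eps)\ge m\sqrt\kappa\;x_\nu .
\end{equation}
\end{thm}

In case (i), nothing is assumed about the topology, the injectivity radius or the cut locus, and no upper curvature bound is needed. The next two propositions show that both estimates are sharp.

\begin{prop}\label{P1}
For all $n\ge2$ and $\beta>1/m^2$, there is a rotationally symmetric metric on ${\bf R}^n$ satisfying the hypotheses of Theorem \ref{C}{\rm(i)}, with $\Cut=\emptyset$, for which $\sqrt\eps\log N(\lambda_*-\eps)\to m\sqrt\kappa\,x_\nu$.
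\end{prop}

\begin{prop}\label{P2}
For all $n\ge4$ and $\beta>1/m^2$, there is a manifold satisfying the hypotheses of Theorem \ref{B}, with $\Cut=\emptyset$, for which $N(\lambda_*-\eps)/\log(1/\eps)\to\nu/2\pi$.
\end{prop}

Thus, on orientable manifolds without cut locus, the radial bound forces exponentially many eigenvalues exactly when $n\le3$. We do not know the optimal bound when $n=3$ and a cut locus is allowed.

Infinite volume is not assumed in \cite[Theorem 1.1]{Ku} (we refer to the arXiv version). For $n\ge3$ it has to be added there too.

\begin{prop}\label{P3}
For every $n\ge3$, there is a manifold of finite volume which satisfies \eqref{rad} with $q$ a positive constant, and for which $\min\ess=\lambda_*$ and $N(\lambda_*)<\infty$.
\end{prop}

\section{The model equation and its transplantation}

By scaling, we assume $\kappa=1$ in all proofs. Write $B(R)=\{r<R\}$ and
\[
 Q_\lambda(u)=\int_M\bigl(|\nabla u|^2-\lambda u^2\bigr).
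\]
By the min-max principle, $N(\lambda)$ is the index of $Q_\lambda$ on compactly supported Lipschitz functions.

Given $\lambda>0$ and a continuous function $S$ on $[s,\infty)$, let $F_s$ solve
\begin{equation}\label{ode}
 F''+mSF'+\lambda F=0,\qquad F(s)=1,\quad F'(s)=0,
\end{equation}
up to its first zero, if there is one. Extend $F_s$ by $1$ to the left of $s$ and by $0$ beyond that zero. The identity $(e^{m\int S}F')'=-\lambda e^{m\int S}F$ shows that $F_s$ is nonincreasing. The next lemma is Cheng's transplantation argument \cite{Ch}, also used in \cite{Ku}, with an error term.

\begin{lem}\label{trans}
Let $\rho$ be either $r$ or the distance from a point plus a constant. Suppose that $\min\rho<s$ and that $F=F_s$ has a zero. Then, with $\Delta\rho$ computed off the cut locus,
\[
 \int_{\{\rho>s\}}\bigl(F'(\rho)^2-\lambda F(\rho)^2\bigr)\le\int_{\{\rho>s\}}F(\rho)|F'(\rho)|\,\bigl(\Delta\rho-mS(\rho)\bigr)_+ .
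\]
In polar coordinates, the inequality holds on each geodesic separately.
\end{lem}

\begin{proof}
The volume density $A$ along a geodesic satisfies $A'=A\Delta\rho$. Hence
\[
 (FF'A)'=(F'^2-\lambda F^2)A+FF'(\Delta\rho-mS)A .
\]
Integrate from $s$ to the cut point or the zero of $F$, whichever comes first, and use $F'(s)=0$ and $FF'\le0$.
\end{proof}

Let $\chi_R=\min\{(r-R)_+,1\}$. If $s\ge R+1$, $F_s$ has a zero, and $\Delta r\le mS(r)$ for $r>s$, the lemma gives
\begin{equation}\label{cut}
 Q_\lambda\bigl(\chi_RF_s(r)\bigr)\le(1+\lambda)\Vol B(R+1)-\lambda\Vol B(s).
\end{equation}

For the counting theorems we take $S=S_\beta$, where
\[
 S_\beta(t)=1-\frac{\beta}{2t^2}+\frac1{t^3}.
\]
The substitution $f=Fe^{\frac m2\int S}$ turns \eqref{ode} into $-f''+Vf=\lambda f$, with
\begin{equation}\label{pot}
 V=\frac{m^2}4S^2+\frac m2S'=\lambda_*-\frac{\nu^2+1/4}{t^2}+O(t^{-3}).
\end{equation}

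\begin{lem}\label{model}
For $0<E<x_\nu^2$ there is $T(E)>1$, with $T(E)\to e^{\pi/\nu}$ as $E\to0$, such that the following holds. Let $T>T(E)$, $S=S_\beta$ and $\lambda=\lambda_*-E/s^2$. For large $s$, the function $F_s$ vanishes on $[Ts,\infty)$, and
\[
 F_s(t)+|F_s'(t)|\le Cs\,e^{-m(t-s)/2}
\]
with $C$ independent of $s$ and $t$.
\end{lem}

\begin{proof}
Let $f$ solve
\[
 f''+\Bigl(\frac{\nu^2+1/4}{\tau^2}-E\Bigr)f=0,\qquad f(1)=0,\quad f'(1)=1 .
\]
The solutions tending to zero at infinity are the multiples of $k=\sqrt\tau K_{i\nu}(\sqrt E\tau)$, whose last zero is $\tau_0=x_\nu/\sqrt E>1$. Suppose that $f>0$ on $(1,\infty)$. Then the Wronskian $fk'-f'k=f(\tau_0)k'(\tau_0)$ is positive, so $k/f$ increases and $f=O(k)$. Thus $f$ is a multiple of $k$, which is impossible. So $f$ has a first zero $T(E)>1$. For $E=0$ we have $f=\nu^{-1}\sqrt\tau\sin(\nu\log\tau)$, which gives the limit of $T(E)$.

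Let $F$ be the untruncated solution of \eqref{ode}, and put
\[
 f_s(\tau)=\frac2{ms}F(s\tau)\exp\Bigl(\frac m2\int_s^{s\tau}S_\beta\Bigr).
\]
By \eqref{pot}, $f_s$ solves the equation of $f$ with an error $O(1/s)$ in the coefficient. Also $f_s(1)\to0$ and $f_s'(1)\to1$. Hence $f_s\to f$ in $C^1[1,T]$. Both assertions follow, since $f$ changes sign at $T(E)$ and $1-S_\beta$ is integrable at infinity.
\end{proof}

We use the Laplacian comparison theorem in its local form. Let $\rho$ be a distance function and $y$ a point off its cut locus. If $\Ric(\nabla\rho,\nabla\rho)\ge-mk^2$ on the final segment of length $\ell$ of the minimizing geodesic to $y$, the Riccati inequality gives $\Delta\rho(y)\le mk\coth k\ell$. In particular,
\begin{equation}\label{comp}
 \Delta\rho(y)\le mS_\beta(t)\quad\text{if }k^2=1-\beta/t^2,\ \ \ell\ge t^{1/3},\ \text{ and $t$ is large.}
\end{equation}
Under the hypotheses of Theorem \ref{B}, it follows that $\Delta r\le mS_\beta(r)\le m$ for large $r$. On manifolds of infinite volume, Brooks' theorem \cite{Br}, as improved by Higuchi \cite{Hi}, states that
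\[
 \min\ess\le\frac14\Bigl(\liminf_{R\to\infty}\frac{\log\Vol B(R)}R\Bigr)^2 .
\]
The hypotheses of Theorem \ref{B} therefore imply
\begin{equation}\label{vol}
 \Vol B(R)=e^{(m+o(1))R}.
\end{equation}

\section{Proof of Theorems \ref{A} and \ref{B}}

The Riccati equations attached to \eqref{ode} and to $f''+\lambda_*qf=0$ will appear as the cases $\gamma=m/2$ and $\gamma=\lambda_*$ of
\begin{equation}\label{ric}
 -\zeta'=(\zeta-\gamma\sigma)^2+\lambda_*\sigma(2-\sigma).
\end{equation}
The following lemma lets us pass from one to the other.

\begin{lem}\label{change}
Suppose that \eqref{ric} holds for large $r$, that $0\le\lambda_*\sigma\le\zeta$, and that $\zeta\to0$. For every $\tilde\gamma\in{\bf R}$ there is a function $\tilde\zeta\to0$ with
$-\tilde\zeta'\ge(\tilde\zeta-\tilde\gamma\sigma)^2+\lambda_*\sigma(2-\sigma)$ for large $r$.
\end{lem}

\begin{proof}
For a constant $A>0$, put $p=(1-A\zeta)^{-1}$ and $\tilde\zeta=p\zeta$. For large $r$ we have $1\le p\le2$, $p^2\ge1+2A\zeta$ and $\sigma\le1$. Thus
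\[
 -\tilde\zeta'=-p^2\zeta'\ge(\tilde\zeta-p\gamma\sigma)^2+\lambda_*\sigma(2-\sigma)+2A\lambda_*\zeta\sigma .
\]
Since $\sigma\le\zeta/\lambda_*$, the square differs from $(\tilde\zeta-\tilde\gamma\sigma)^2$ by at most $C\zeta\sigma$, with $C$ independent of $A$. Take $A\ge C/2\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $M$ has infinite volume, satisfies \eqref{rad}, and has $N(\lambda_*)<\infty$. We show that (a) fails. Let $S$ solve $S'+S^2=1-q$ with $S(R_0+)=+\infty$. Then $\Delta r\le mS(r)$. Comparison along a ray from $\partial W$ shows that $S$ exists on all of $(R_0,\infty)$.

If $S>1$ throughout, then $(e^{2r}(S-1))'\le-e^{2r}q$ gives $\int^\infty e^{2r}q<\infty$, and the equation in (a) is nonoscillatory. Otherwise $\sigma=1-S$ is eventually nonnegative, because
\begin{equation}\label{sig}
 \sigma'=q-\sigma(2-\sigma)\ge-2\sigma .
\end{equation}
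Since $Q_{\lambda_*}$ has finite index, it is nonnegative on functions vanishing on some $B(R)$. As $\Vol B(s)\to\infty$, \eqref{cut} shows that $F_s$, with $\lambda=\lambda_*$, has no zero when $s$ is large. Hence $z=-F_s'/F_s\ge0$ exists on $[s,\infty)$, and
\[
 z'=z^2-mSz+\lambda_*=(z-m/2)^2+m\sigma z .
\]
Since $z$ does not blow up, it increases to $m/2$, and $\int^\infty\sigma<\infty$. By \eqref{sig}, $\sigma\to0$. The function $\zeta=m/2-z$ solves \eqref{ric} with $\gamma=m/2$. Moreover $\zeta-\lambda_*\sigma$ tends to zero and has derivative $-(\zeta-m\sigma/2)^2-\lambda_*q\le0$, so it is nonnegative. Apply Lemma \ref{change} with $\tilde\gamma=\lambda_*$. Then $y=\tilde\zeta-\lambda_*\sigma$ satisfies $-y'\ge y^2+\lambda_*q$. So $e^{\int y}$ is a positive supersolution, and (a) fails by Sturm comparison.

Conversely, suppose that (a) fails. An eventually positive solution $f$ is concave, so $y=f'/f\ge0$. From $-y'=y^2+\lambda_*q$ we get $y\to0$ and $\int^\infty q<\infty$. Choose $R$ with $\int_R^\infty q\le\frac12$, and solve the equation in \eqref{sig} with $\sigma(R)=0$. Then $0\le\sigma\le\frac12$ and $\sigma'\le q-\sigma$, so $\sigma\to0$. Give ${\bf R}^n$ a rotationally symmetric metric which equals $dr^2+h(r)^2g_{S^m}$ outside a ball $W$, where $h'/h=1-\sigma$ for $r\ge R$. It has infinite volume, and equality holds in \eqref{rad}.

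The function $\zeta=y+\lambda_*\sigma$ solves \eqref{ric} with $\gamma=\lambda_*$. Apply Lemma \ref{change} with $\tilde\gamma=m/2$, and put $z=m/2-\tilde\zeta$ and $\Phi=e^{-\int z}$. Then $z>0$ and $\Delta\Phi+\lambda_*\Phi\le0$ for $r\ge R_1$, say. Integrating $|\nabla u|^2\ge\langle\nabla\Phi,\nabla(u^2/\Phi)\rangle$ gives
\[
 \int_{\{r\ge R_1\}}\bigl(|\nabla u|^2-\lambda_*u^2\bigr)\ge z(R_1)\int_{\{r=R_1\}}u^2\ge0\qquad(u\in C_0^\infty(M)).
\]
So $N(\lambda_*)$ is at most the number of Neumann eigenvalues of $B(R_1)$ below $\lambda_*$, which is finite. In particular $\min\ess\ge\lambda_*$, and Brooks' theorem gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $E$ and $T$ as in Lemma \ref{model}, and $0<\eta<1$. By \eqref{cut} and \eqref{vol}, for $s\ge s_0$ the function $\chi_{(1-\eta)s}F_s(r)$ has Rayleigh quotient less than $\lambda_*-E/s^2$. It is supported in $\{(1-\eta)s\le r\le Ts\}$. If $\Gamma>T/(1-\eta)$, the functions with $s=s_0\Gamma^j$ have disjoint supports. Counting those with $E/s^2\ge\eps$ gives
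\[
 N(\lambda_*-\eps)\ge\frac{\log(1/\eps)}{2\log\Gamma}-O(1).
\]
By taking $E$ and $\eta$ small, we can choose $\Gamma$ arbitrarily close to $e^{\pi/\nu}$.
\end{proof}

\section{Proof of Theorem \ref{C}}

We begin with case (i). We shall transplant $F_s$ around roughly $e^{mL}$ different points of $B(L)$. The supports of these functions overlap, so the min-max principle does not apply directly. Instead, we use the hypothesis on the essential spectrum to prove a Bessel inequality for them.

Write $\rho_x={\rm dist}(x,\cdot)$, $B_x(\ell)=\{\rho_x<\ell\}$ and $v_x=\Vol B_x(1)$. Let $X\subset M$ be a maximal $2$-separated set. The Ricci curvature is bounded below on $M$. By volume comparison, $v_x\le C$ and $\Vol B_x(\ell)\le C_\ell v_x$, and for each fixed $\ell$ the balls $B_x(\ell)$, $x\in X$, have bounded overlap. We denote the norms of $L^2(M)$ and $\ell^2(X)$ by $\|\cdot\|$ and $|\cdot|$.

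\begin{prop}\label{bessel}
Let $0<\delta<m/10$ and $a=m/2+2\delta$. Then
\begin{equation}\label{noncol}
 \sum_{x\in X}\frac{e^{-2ar(x)}}{v_x}<\infty ,
\end{equation}
and there is $C$ such that
\begin{equation}\label{frame}
 \Bigl\|\sum_{x\in X}c_xv_x^{-1/2}e^{-a\rho_x}\Bigr\|\le C|c|\qquad\text{for all }c\in\ell^2(X).
\end{equation}
\end{prop}

\begin{proof}
Put $\lambda'=\lambda_*-2\delta^2$ and $b=\lambda'/a$. Then $0<b<a$ and $a+b=m+2\delta^2/a$. Choose $\ell$ with $m\coth\ell\le a+b$. Since $\min\ess=\lambda_*$, the bottom of the Dirichlet spectrum outside a large compact set is at least $\lambda'+\delta^2$. A partition of unity therefore gives $R\ge R_0+\ell+1$ such that
\begin{equation}\label{gap}
 \|\nabla u\|^2\ge(\lambda'+\delta^2)\|u\|^2-C\int_{B(R)}u^2
\end{equation}
for all compactly supported Lipschitz $u$.

For $D>0$, put $w_D(t)=e^{-at}\bigl(1-e^{-(a-b)(D-t)}\bigr)_+$. On $[0,D)$ it satisfies
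\[
 w_D''+(a+b)w_D'+\lambda'w_D=0,\qquad -ae^{-at}\le w_D'<0 .
\]
Choose any numbers $D_x>0$, and set $w_x=w_{D_x}(\rho_x)$. Outside $B_x(\ell)\cup B(R-1)$ we have $\Delta\rho_x\le a+b$. Hence $-\Delta w_x\le\lambda'w_x$ weakly there; the cut locus and the corner at $D_x$ both contribute with the correct sign.

Let $c\ge0$ have finite support, and put
\[
 U=\sum c_xv_x^{-1/2}w_x,\qquad \Theta=\sum c_xv_x^{-1/2}\sup_{B(R)}\bigl(w_x+|\nabla w_x|\bigr).
\]
Let $\psi_x=\min\{(\rho_x-\ell)_+,\chi_{R-1}\}$. Write $U=\psi_xU+(1-\psi_x)U$, and use $\psi_xU$ as a test function for $w_x$. This gives
\[
 \int\langle\nabla w_x,\nabla U\rangle\le\lambda'\int w_xU+\int_{B_x(\ell+1)\cup B(R)}|\nabla w_x|\bigl(U+|\nabla U|\bigr).
\]
Multiply by $c_xv_x^{-1/2}$ and sum. By the Cauchy--Schwarz inequality, the bound $\Vol B_x(\ell+1)\le Cv_x$, and bounded overlap,
\[
 \|\nabla U\|^2\le\lambda'\|U\|^2+C(|c|+\Theta)\bigl(\|U\|+\|\nabla U\|\bigr).
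\]
Since $U\le\Theta$ on $B(R)$, this and \eqref{gap} yield
\begin{equation}\label{U}
 \|U\|\le C(|c|+\Theta),
\end{equation}
with $C$ independent of $c$ and of the $D_x$.

We use \eqref{U} twice. First let $c$ be supported in $\{r\ge R+2\}$, and take $D_x=r(x)-R$. Then $\Theta=0$. Let $y_x$ be the point with $r=R+2$ on a shortest path from $x$ to $\overline W$. On $B_{y_x}(1)$ we have $w_x\ge w_{D_x}(D_x-1)\ge C^{-1}e^{-ar(x)}$. These unit balls lie in the relatively compact set $B(R+3)$, so their volumes have a positive lower bound. Hence
\[
 \sum c_xv_x^{-1/2}e^{-ar(x)}\le C\int_{B(R+3)}U\le C|c| .
\]
Only finitely many points of $X$ were excluded, so \eqref{noncol} follows by duality.

Now let $c\ge0$ have arbitrary finite support, and take all $D_x$ equal to $D$. On $B(R)$ we have $\rho_x\ge r(x)-R$. So \eqref{noncol} gives $\Theta\le C\sum c_xv_x^{-1/2}e^{-ar(x)}\le C|c|$. Letting $D\to\infty$ in \eqref{U} proves \eqref{frame} for such $c$, and hence for all $c$.
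\end{proof}

\begin{proof}[Proof of Theorem \ref{C} in case {\rm(i)}]
Fix $0<E'<E<x_\nu^2$ and $T>T(E)$, and then $0<\delta<m/10$. For small $\eps$, define $s$, $L$ and $\lambda$ by
\[
 \eps=E'/s^2,\qquad s=L+\sqrt L,\qquad\lambda=\lambda_*-E/s^2 .
\]

\emph{The centers.} Let
\[
 X_L=\{x\in X:\ 3L/4\le r(x)\le L,\ \ v_x\ge e^{-mL/4}\}.
\]
The balls $B_x(2)$ with $x\in X$ and $r(x)\le L$ cover $B(L-2)$. By \eqref{vol}, $\sum_{r(x)\le L}v_x\ge e^{(m-o(1))L}$. The points with $r(x)<3L/4$ contribute at most $e^{(3m/4+o(1))L}$ to this sum. By \eqref{noncol}, the points with $v_x<e^{-mL/4}$ contribute at most
\[
 e^{-mL/2}\sum_{r(x)\le L}v_x^{-1}\le Ce^{(m/2+4\delta)L}.
\]
Both contributions are negligible. Since $v_x\le C$, we get $\#X_L\ge e^{(m-o(1))L}$.

\emph{The test functions.} For $x\in X_L$ put $u_x=F_s(L+\rho_x)$, with $F_s$ as in Lemma \ref{model}. For large $L$, it equals $1$ on $B_x(\sqrt L)$ and vanishes outside $B_x(TL)$. Moreover,
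\begin{equation}\label{dom}
 \|u_x\|^2\ge v_x,\qquad 0\le u_x\le e^{3\delta TL}e^{-a\rho_x}.
\end{equation}
Let $y\in\supp u_x$ lie off the cut locus of $x$, with $\rho_x(y)>\sqrt L$. Then $\Delta\rho_x(y)\le C$. If also $r(y)\ge R_0+\sqrt L$, then $R_0\le r\le L+\rho_x(y)$ on the final segment of length $\sqrt L$ of the geodesic from $x$ to $y$. In that case (i) and \eqref{comp} give $\Delta\rho_x(y)\le mS_\beta(L+\rho_x(y))$.

The error term in Lemma \ref{trans} thus comes only from $B(R_0+\sqrt L)$, where $\rho_x\ge3L/4-O(\sqrt L)$. By Lemma \ref{model} and \eqref{vol},
\[
 Q_\lambda(u_x)\le e^{-3mL/4+O(\sqrt L)}-\lambda v_x\le0 .
\]

\emph{The count.} Let $P$ be the spectral projection for $[0,\lambda_*-\eps)$. We have
\[
 (\lambda_*-\eps)\bigl(\|u_x\|^2-\|Pu_x\|^2\bigr)\le\|\nabla u_x\|^2\le\lambda\|u_x\|^2,
\]
and therefore $\lambda_*\|Pu_x\|^2\ge(E-E')s^{-2}v_x$. Let $\{\phi_j\}$ be an orthonormal basis of the range of $P$. By \eqref{dom} and the dual form of \eqref{frame},
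\begin{align*}
 \frac{E-E'}{\lambda_*s^2}\,\#X_L&\le\sum_j\sum_{x\in X_L}\frac{\langle u_x,\phi_j\rangle^2}{v_x}\\
 &\le e^{6\delta TL}\sum_j\sum_{x\in X}\frac{\langle e^{-a\rho_x},|\phi_j|\rangle^2}{v_x}\le Ce^{6\delta TL}N(\lambda_*-\eps).
\end{align*}
Since $\sqrt\eps L\to\sqrt{E'}$, the lower limit in \eqref{exp} is at least $(m-6\delta T)\sqrt{E'}$. Let $\delta\to0$, and then $E'\to x_\nu^2$.
\end{proof}

For case (ii) we quote a theorem of Grigor'yan, Nadirashvili and Sire \cite[Theorem 1.1]{GNS}. On a closed connected orientable surface, the operator $-\Delta-V$, with $V$ bounded and of arbitrary sign, has at least $c\int V$ negative eigenvalues, where $c>0$ depends only on the genus.

\begin{proof}[Proof of Theorem \ref{C} in case {\rm(ii)}]
Write $g=dr^2+g_r$ on $[0,\infty)\times\partial W$, with volume element $A\,dr\,d\xi$. Let $k_1,k_2$ be the principal curvatures of the level sets, and $H=k_1+k_2$. For large $r$ we have $H'+k_1^2+k_2^2\le2$ and $H\le2$. Also $H\ge-2$, since otherwise $H$ would reach $-\infty$ in finite time. Thus $(k_1-k_2)^2\le4-2H'$, and
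\[
 |k_1-k_2|\le1+\tfrac14(k_1-k_2)^2\le2-\tfrac12H' .
\]
For a function $\psi$ on $\partial W$, the density $e_r=|d\psi|_{g_r}^2A$ satisfies $\partial_re_r\le|k_1-k_2|e_r$. Hence $e_r\le Ce^{2(r-R)}e_R$ for $r\ge R$ and $R$ large.

Take $E$, $\lambda$ and $F_s$ as in Lemma \ref{model}, and $R=(1-\eta)s$ with $\eta>0$ small. Apply Lemma \ref{trans} on each geodesic to the radial derivative. Apply Lemma \ref{model} and the bound for $e_r$ to the tangential derivatives. For large $s$ we obtain
\[
 Q_\lambda\bigl(\psi\chi_RF_s(r)\bigr)\le e^{3\eta s}\int_{\partial W}e_R\,d\xi-\int_{\partial W}p\,\psi^2d\xi,\qquad p=\lambda\int_{R+1}^sA\,dr-\int_R^{R+1}A\,dr .
\]
By \eqref{vol}, $\int p\,d\xi=e^{(2+o(1))s}$. The quoted theorem, applied to the components of $(\partial W,g_R)$, gives $N(\lambda_*-E/s^2)\ge e^{(2-3\eta-o(1))s}$. Let $\eta\to0$ and $E\to x_\nu^2$.
\end{proof}

\section{Proof of Propositions \ref{P1}, \ref{P2} and \ref{P3}}

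Put $S_0=1-\beta/(2r^2)-\beta/r^3$. Choose $r_0$ so large that
\begin{equation}\label{S0}
 \tfrac12\le S_0\le1,\qquad S_0'\ge0,\qquad S_0'+S_0^2\le1-\beta/r^2\qquad(r\ge r_0),
\end{equation}
and put $h=\exp\int_{r_0}^rS_0$. The expansion \eqref{pot} also holds for $S_0$. We shall use the classical count for a potential $V$ of the form \eqref{pot} on a half-line, with any boundary condition (see \cite{KS}):
\begin{equation}\label{1d}
 \#\{\text{eigenvalues of }-\tfrac{d^2}{dr^2}+V\text{ below }\lambda_*-\eps\}\le\Bigl(\frac\nu{2\pi}+o(1)\Bigr)\log\frac1\eps .
\end{equation}
Indeed, let $\nu'>\nu$. By Sturm comparison, consecutive large zeros of a solution at this energy have ratio at least $e^{\pi/\nu'}$, and at most one zero exceeds $C\eps^{-1/2}$.

\begin{proof}[Proof of Proposition \ref{P1}]
Take a rotationally symmetric metric on ${\bf R}^n$, with $W$ a ball, which equals $dr^2+h^2g_{S^m}$ for $r\ge r_0$. There the Ricci eigenvalues are $-m(S_0'+S_0^2)$ and $-S_0'-mS_0^2+(m-1)h^{-2}$. So (i) follows from \eqref{S0}.

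Separate variables. By \eqref{1d} and Neumann bracketing, each spherical harmonic contributes $O(\log(1/\eps))$ eigenvalues below $\lambda=\lambda_*-\eps$, uniformly in the harmonic. Fix $\eta>0$, and put $L'=(1+\eta)x_\nu/\sqrt\eps$ and $L=(1+\eta)L'$. We claim that, for small $\eps$, a harmonic with eigenvalue $\mu\ge(\lambda_*+1)h(L)^2$ contributes nothing.

Take a radial partition $\psi_1^2+\psi_2^2=1$, with $\psi_1=0$ for $r\ge L$, $\psi_2=0$ for $r\le L'$, and derivatives $O(1/L)$. On $\{r\le L\}$, the angular term is at least $\lambda_*+1$. It absorbs both the localization error and the term $-\lambda\psi_1^2$. What remains is the Dirichlet form of $-d^2/dr^2+V-\lambda$ on $(L',\infty)$. Comparison with the positive function $\sqrt rK_{i\nu}(x_\nu r/L')$ bounds this operator below by $\eps-x_\nu^2/L'^2-O(L'^{-3})>0$. This proves the claim.

The other harmonics number $O(h(L)^m)=O(e^{mL})$. Hence $N(\lambda_*-\eps)\le Ce^{mL}\log(1/\eps)$. Together with Brooks' theorem, this gives $\min\ess=\lambda_*$. Let $\eta\to0$ and combine with Theorem \ref{C}.
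\end{proof}

For Proposition \ref{P2} we construct an end whose cross-sections keep a spectral gap although their volumes grow like $e^{mr}$. Individual metrics with large volume and a fixed gap exist when $m\ge3$ \cite{CD}. To reach such metrics within the curvature bound, we contract thin tubes lengthwise, on finer and finer scales.

We first describe the tubes. Let $m\ge3$ and ${\bf T}={\bf R}^m/{\bf Z}^m$, with Lebesgue measure. For $j\ge1$ put
\[
 p_j=(10m)^{-j},\qquad \alpha_j=(p_j/2)^{m-1},\qquad b_j=3m/\alpha_j .
\]
Let $k_0=1$. For $j\ge1$ choose a multiple $k_j$ of $k_{j-1}$ with $k_j^2\ge2^je^{4(j+1)}b_1\cdots b_{j+1}$. For $1\le i\le m$ define
\[
 T_i^j=\{x\in{\bf T}:\ k_jx_l\in[(3i-2)p_j,(3i-1)p_j]+{\bf Z}\ \text{ for all }l\ne i\}.
\]
Define $\widetilde T_i^j$ in the same way with the open interval $((3i-3)p_j,3ip_j)$. For fixed $j$, the sets $\widetilde T_i^j$ are pairwise disjoint, because $m\ge3$. Finally, put
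\[
 U_i^j=\{x\in T_i^j:\ k_{j'}x_l\notin[0,3mp_{j'}]+{\bf Z}\ \text{ for all }l\ne i,\ j'>j\}.
\]
Since $m-1\ge2$, this set misses every $\widetilde T_{i'}^{j'}$ with $j'>j$. It is a union of $x_i$-circles, and it has period $1/k_j$ in every variable. Its measure is at least $\alpha_j$, because $\sum_{j'>j}3mp_{j'}\le p_j/2$.

\begin{lem}\label{poin}
There is $C_0$ with the following property. Let $c_1,\dots,c_m$ be nonnegative continuous functions with $c_i\ge e^{-4j}$ on $U_i^j$ for all $i,j$. Then every $u\in C^\infty({\bf T})$, with mean $\bar u$, satisfies
\[
 \int_{\bf T}(u-\bar u)^2\le C_0\,\mathcal D(u),\qquad\text{where }\ \mathcal D(u)=\sum_i\int_{\bf T}c_i(\partial_iu)^2 .
\]
\end{lem}

\begin{proof}
Let $u_j$ be obtained by averaging $u$ over the grid cubes of side $1/k_j$, and put $V_j=\int(u-u_j)^2$. Then $V_{j-1}=V_j+\int(u_j-u_{j-1})^2$.

Fix a grid cube $Z$ of side $1/k_{j-1}$, and let $A_i$ denote averaging in $x_i$ across $Z$. The $A_i$ are commuting orthogonal projections, and their product is the mean over $Z$. Hence
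\[
 \int_Z(u_j-u_{j-1})^2\le\sum_i\int_Z(u_j-A_iu_j)^2\le\alpha_j^{-1}\sum_i\int_{Z\cap U_i^j}(u_j-A_iu_j)^2 .
\]
The second inequality holds because $u_j-A_iu_j$ is constant on grid cubes of side $1/k_j$. Now $1-A_i$ is also an orthogonal projection on $L^2(Z\cap U_i^j)$. Writing $u_j=(u_j-u)+u$ and using the Poincar\'e inequality on $x_i$-segments, we get
\[
 \int_{Z\cap U_i^j}(u_j-A_iu_j)^2\le2\int_Z(u-u_j)^2+2k_{j-1}^{-2}\int_{Z\cap U_i^j}(\partial_iu)^2 .
\]
Summing over $i$ and $Z$ gives
\[
 V_{j-1}\le b_j\bigl(V_j+k_{j-1}^{-2}e^{4j}\mathcal D(u)\bigr).
\]
Since $V_j\le k_j^{-2}\int|\nabla u|^2$, we have $b_1\cdots b_jV_j\to0$. Iteration yields $V_0\le(b_1e^4+1)\mathcal D(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
\emph{The metric.} Let $\omega^0=0$. Choose smooth functions $\omega^j:{\bf T}\to[0,1]$, equal to $1$ on the compact set $\supp\omega^{j-1}\cup\bigcup_iT_i^j$, such that
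\[
 |\supp\omega^j\setminus\supp\omega^{j-1}|\le2p_j .
\]
This is possible because $|\bigcup_iT_i^j|\le p_j$. Choose smooth functions $\psi_i^j:{\bf T}\to[0,1]$, supported in $\widetilde T_i^j$ and equal to $1$ on $T_i^j$. With ${\bf e}_i$ the standard basis of ${\bf R}^m$, put
\[
 v^0={\bf e}_1,\qquad v^j=\Bigl(1-\sum_i\psi_i^j\Bigr)v^{j-1}+\sum_i\psi_i^j{\bf e}_i .
\]
Write $t=r-r_0$. For $j\le t\le j+1$, let $(\omega,v)$ move from $(\omega^j,v^j)$ to $(\omega^{j+1},v^{j+1})$ by convex combination. The weight is a smooth monotone function of $t$, constant near the endpoints. Put $w=\omega v$. Then
\[
 w_i\ge0,\qquad\sum_iw_i=\omega\le1,\qquad\partial_r\omega\ge0,\qquad w={\bf e}_i\ \text{ on $U_i^j$ for }t\ge j .
\]
On $[r_0,\infty)\times{\bf T}$ define
\[
 g=dr^2+\delta^2\sum_ia_i^2dx_i^2,\qquad a_i=\exp\int_{r_0}^rS_0(1-2w_i),\qquad\delta^{-2}=6C_0\lambda_* .
\]
Extend $g$ in the form $dr^2+g_r$ to $r\ge0$, and then arbitrarily over $W=D^2\times{\bf R}^{m-1}/{\bf Z}^{m-1}$. The resulting manifold is complete, and $\Cut=\emptyset$.

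\emph{The curvature.} The principal curvatures of the level sets are $\kappa_i=S_0(1-2w_i)$, so $|\kappa_i|\le S_0$. By \eqref{S0},
\begin{align*}
 -\Ric(\partial_r,\partial_r)=\sum_i(\partial_r\kappa_i+\kappa_i^2)&\le(m-2\omega)S_0'-2S_0\partial_r\omega+mS_0^2\\
 &\le m(1-\beta/r^2).
\end{align*}

\emph{The spectrum.} The volume element is $\delta^mh^m\phi\,dr\,dx$, where $\phi=\exp(-2\int_{r_0}^r S_0\omega)\le1$. The part of $Q_\lambda(u)$ coming from $\{r\ge r_0\}$ is
\begin{equation}\label{end}
 \delta^m\int_{r_0}^\infty h^m\Bigl(\int_{\bf T}\phi\,(u_r^2-\lambda u^2)\,dx+\delta^{-2}\mathcal D(u)\Bigr)dr ,
\end{equation}
where $\mathcal D$ has the coefficients
\[
 c_i=\phi a_i^{-2}=\exp\Bigl(-\int_{r_0}^rS_0(2+2\omega-4w_i)\Bigr).
\]
The last integrand is at most $4$, and it vanishes on $U_i^j$ for $t\ge j$. So Lemma \ref{poin} applies for every $r$.

Let $G={\bf T}\setminus\bigcup_j\supp\omega^j$. Then $|G|\ge\frac12$ and $\phi=1$ on $G$, so the volume is infinite. On $\supp\omega^j$ we have $\omega=1$ for $t\ge j+1$. Hence
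\[
 \int_{{\bf T}\setminus G}\phi\le\sum_j2p_je^{-(t-j-1)}\le Ce^{-t}.
\]
Let $y(r)$ be the mean of $u(r,\cdot)$ over $G$. Then $\int\phi u_r^2\ge|G|y'^2$ and $\int(u-y)^2\le3\int(u-\bar u)^2$. It follows that
\[
 \int_{\bf T}\phi u^2\le(|G|+Ce^{-t})y^2+2\int_{\bf T}(u-y)^2\le(|G|+Ce^{-t})y^2+6C_0\mathcal D(u).
\]
For $0\le\lambda\le\lambda_*$, our choice of $\delta$ shows that \eqref{end} is at least
\[
 \delta^m|G|\int_{r_0}^\infty h^m\bigl(y'^2-\lambda y^2-Ce^{-t}y^2\bigr)dr .
\]
The map $u\mapsto y$ is linear, so the index of \eqref{end} is at most the index of this one-dimensional form. The substitution $f=h^{m/2}y$ produces a potential of the form \eqref{pot}. By \eqref{1d} and Neumann bracketing at $r=r_0$,
\[
 N(\lambda_*-\eps)\le\Bigl(\frac\nu{2\pi}+o(1)\Bigr)\log\frac1\eps .
\]
Together with Brooks' theorem, this gives $\min\ess=\lambda_*$. Theorem \ref{B} supplies the reverse inequality.
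\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We perturb a cusp with spherical cross-section. Let $\theta\in[0,\pi]$ be the distance from a pole of $S^m$, where $m\ge2$. Fix a smooth function $\psi(\theta)$, equal to $1$ near $0$ and to $0$ for $\theta\ge1$. For small $\eta>0$, put $\varphi=\theta^2(1-\eta\psi)$. With $z=e^{-2t}$ and $t_0$ large, define on $[t_0,\infty)\times S^m$
\[
 g=f^2dt^2+z\,g_{S^m},\qquad f^{-2}=1+\frac{z(4\varphi-\varphi'^2)}{(1-z\varphi)^2},\qquad\rho=t+\log(1+z\varphi).
\]
The function $4\varphi-\varphi'^2$ is a multiple of $\theta^2$ near $0$ and vanishes for $\theta\ge1$, so $g$ is smooth. Attaching a ball gives a complete manifold $M$ of finite volume.

\emph{The distance function.} Direct computation gives $|\nabla\rho|=1$ for $\theta<\pi$. Fix a large $\rho_0$. Let $W$ be bounded by a smooth graph over $S^m$ which lies in $\{\rho\le\rho_0\}$ and agrees with $\{\rho=\rho_0\}$ for $\theta\le1$. Since $(\rho-\rho_0)_+$ is $1$-Lipschitz, $r\ge\rho-\rho_0$. Along the flow of $-\nabla\rho$ we have $\dot\theta=-\varphi'/(1+z\varphi)\le-\theta$. So flow lines starting in $\{\rho\ge\rho_0+2,\ \theta<\pi\}$ meet $\{\rho=\rho_0\}$ at points of $\partial W$. Hence $r=\rho-\rho_0$ outside a compact set. There the line $\theta=\pi$ lies in the cut locus, since $r$ is not differentiable on it.

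\emph{The curvature.} For $1\le\theta<\pi$ the metric is a warped product, and
\[
 \Ric(\nabla\rho,\nabla\rho)=-m+4(m-1)\theta^2(1+z\theta^2)^{-2}.
\]
On $\{\theta\le1\}$, as $t\to\infty$, we have
\begin{gather*}
 \nabla\rho=\partial_t+\nabla_S\varphi+O(z),\qquad\Delta\rho=-m+\Delta_S\varphi+O(z),\\
 |\nabla^2\rho|^2=|\nabla_S^2\varphi-g_{S^m}|^2+O(z).
\end{gather*}
Here the subscript $S$ refers to the unit sphere, and the first two expansions hold in coordinates, with derivatives. By Bochner's formula, $\Ric(\nabla\rho,\nabla\rho)$ converges uniformly to
\[
 \mathcal R_\eta=-\langle\nabla_S\varphi,\nabla_S\Delta_S\varphi\rangle-|\nabla_S^2\varphi-g_{S^m}|^2 .
\]
This is a polynomial in $\eta$ with smooth coefficients. We have $\mathcal R_0=-m+4(m-1)\theta^2$, while $\mathcal R_\eta=-m(1-2\eta)^2$ at $\theta=0$. Thus $\mathcal R_0+m\ge0$ vanishes only at $\theta=0$, where $\partial_\eta\mathcal R_\eta|_{\eta=0}=4m>0$. For small $\eta>0$ it follows that $\min\mathcal R_\eta>-m$. So \eqref{rad} holds with a positive constant $q$.

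\emph{The spectrum.} Write $u=e^{mt/2}v$. Since $f=1+O(z)$, integration by parts gives, on each $t$-line and for large $T$,
\begin{align*}
 \int_T^\infty\bigl(f^{-1}u_t^2-\lambda_*fu^2\bigr)e^{-mt}dt&\ge\int_T^\infty\bigl(\tfrac12v_t^2-Czv^2\bigr)dt-Cv(T)^2\\
 &\ge-C'v(T)^2 .
\end{align*}
The last step uses $v(t)^2\le2v(T)^2+2(t-T)\int_T^\infty v_t^2$. So $Q_{\lambda_*}$ is bounded below by a Robin form on a compact domain, and $N(\lambda_*)<\infty$. Finally, for $0\ne\chi\in C_0^\infty(1,2)$, the Rayleigh quotients of $e^{mt/2}\chi(t/T)$ tend to $\lambda_*$ as $T\to\infty$. Hence $\min\ess=\lambda_*$.
\end{proof}

\section{Applications and remarks}

Theorem \ref{A} turns every oscillation test for nonnegative coefficients into a spectral criterion. The classical tests of Hille \cite{Hil} and Hartman \cite[Chapter XI]{Ha} give the following, where $\log_j$ is the $j$-fold logarithm.

\begin{cor}
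Suppose that $M$ has infinite volume, that $\min\ess=\lambda_*$, and that \eqref{rad} holds with a smooth $q\ge0$. There are infinitely many eigenvalues below $\lambda_*$ in each of these cases:
\begin{itemize}
\item[\rm(1)] $\liminf_{r\to\infty}r\int_r^\infty q>1/m^2$;
\item[\rm(2)] $\limsup_{r\to\infty}r\int_r^\infty q>4/m^2$;
\item[\rm(3)] for some $k\ge1$ and $b>1$,
\[
 m^2q=\frac1{r^2}+\sum_{j=1}^{k-1}\frac1{(r\log_1r\cdots\log_jr)^2}+\frac b{(r\log_1r\cdots\log_kr)^2}.
\]
\end{itemize}
In {\rm(3)} the conclusion can fail for $b\le1$. In particular, it can fail at Kumura's endpoint $q=1/(mr)^2$.
\end{cor}

In case (2), the function $q$ may vanish outside an arbitrarily sparse sequence of intervals.

The proof in \cite{Ku} produces linearly independent functions, each with Rayleigh quotient below $\lambda_*$. This does not control the quotient on their span. Infinite volume repairs the argument through \eqref{cut}, which makes the supports disjoint. Proposition \ref{P3} shows that the volume hypothesis is also needed in \cite[Theorem 5.1]{Ku}.

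When the curvature is bounded in all directions, and in particular on surfaces, Kumura's conclusion does hold in finite volume.

\begin{prop}
If $M$ has finite volume and satisfies condition {\rm(i)} of Theorem \ref{C} with $\beta>1/m^2$, then $N(\lambda_*)=\infty$.
\end{prop}

\begin{proof}
Otherwise $Q_{\lambda_*}\ge0$ outside a compact set. By Li and Wang \cite[Theorem 1.4]{LW}, an end of finite volume with Dirichlet spectrum in $[m^2/4,\infty)$ has volume $O(e^{-mt})$ beyond distance $t$. Thus $\Vol\{r\ge t\}\le Ce^{-mt}$.

Let $\gamma$ be a ray with $r(\gamma(t))=t$, and let $b=\lim_{t\to\infty}(t-\rho_{\gamma(t)})$ be its Busemann function. Then $b\le r$, and $|\nabla b|=1$ almost everywhere. By \eqref{comp}, $\Delta b\ge-m\widehat S$ weakly for large $r$, where $\widehat S=S_\beta(r+\sqrt r)\le1$. Since the volume is finite, we may test this inequality with compactly supported functions of $b$. Let $J(t)\,dt$ be the image of the volume measure under $b$. We find that $e^{mt}J(t)$ is eventually nondecreasing. By the volume decay, it has a limit $c\in(0,\infty)$.

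For $f\in C_0^\infty(0,\infty)$ and large $T$, put $u=e^{mb/2}f(b/T)$. Testing with $u^2$ gives
\[
 Q_{\lambda_*}(u)\le\int_Me^{mb}\Bigl(T^{-2}f'(b/T)^2-\frac{m^2}2(1-\widehat S)f(b/T)^2\Bigr).
\]
By the volume decay, the region $\{r>b+\sqrt T\}$ contributes $O(Te^{-m\sqrt T})$. On the rest of the support, $1-\widehat S=(\beta+o(1))/(2b^2)$. Hence
\[
 \limsup_{T\to\infty}TQ_{\lambda_*}(u)\le c\int_0^\infty\Bigl(f'^2-\frac{m^2\beta}{4\tau^2}f^2\Bigr)d\tau .
\]
Since $m^2\beta/4$ exceeds Hardy's constant $1/4$, the right side is negative for some $f$. The supports of $u$ leave every compact set as $T\to\infty$, which is a contradiction.
\end{proof}

\end{document}
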